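# Extension classes in the mod $p$ cohomology of Shimura curves: a short proof of the Breuil–Diamond theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuil and Diamond showed that the extension class of a generic reducible mod $p$ local Galois representation can be read off from the action of $\mathrm{GL}_2(F_v)$ on the cohomology of Shimura curves. We give a short proof under their hypotheses. It rests on an elementary fact: the étale $\varphi$-module of the local representation has exactly one Breuil–Kisin model of the relevant tame type, and this model has a monomial basis.

## 1. Introduction

Let $F$ be a totally real field and $v$ an unramified place above $p$, and put $L=F_v$. The mod $p$ cohomology of Shimura curves attaches to a modular representation $\bar\rho$ of $G_F$ a smooth representation $\pi_{D,v}(\bar\rho)$ of $\mathrm{GL}_2(L)$. For $L\neq\mathbb Q_p$, Breuil and Paškūnas [BP] found that the candidates for this representation depend on many parameters. Breuil and Diamond [BD] computed some of them when $\bar\rho|_{G_L}$ is reducible, and showed that they determine the extension class.

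Hu [Hu] computed further parameters by the same method. Emerton, Gee and Savitt [EGS] proved a general multiplicity one theorem at Iwahori level, using explicit deformation rings and a classification of lattices in tame types. Building on such results, Dotto–Le [DL] and Wang [Wa] studied the remaining parameters with Breuil–Kisin modules. These three papers go further than [BD], with more machinery and more hypotheses at $p$. Our aim is to prove the original theorem with less.

To state it, let $k$ be a sufficiently large finite field of characteristic $p$, let $\bar\rho:G_F\to\mathrm{GL}_2(k)$ be modular, and let $D\ne\mathrm M_2(\mathbb Q)$ be a quaternion algebra over $F$. Write $\bar\rho_w$ for the restriction of $\bar\rho$ to a decomposition group $G_w$. As in [BD, §3.7], we assume throughout:

- **(H1)** $\bar\rho|_{G_{F(\zeta_p)}}$ is irreducible, and if $p=5$ its projective image is not $\mathrm{PSL}_2(\mathbb F_5)$.
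- **(H2)** $D$ is split at exactly one infinite place. For all $w\mid p$, $D_w$ is split and $\bar\rho_w$ is reducible and non-scalar.
- **(H3)** If $w\mid\operatorname{disc}D$, then $\bar\rho_w$ is irreducible or is a non-scalar twist of $\left(\begin{smallmatrix}\omega&*\\0&1\end{smallmatrix}\right)$.
- **(H4)** $\bar\rho_v$ is generic in the following sense.

Put $f=[L:\mathbb Q_p]$, $q=p^f$ and $\mathcal S=\mathbb Z/f$. Number the embeddings $\sigma_j:\mathbb F_q\to k$ so that $\sigma_{j+1}^p=\sigma_j$, and let $\omega_j$ be the associated fundamental characters. Then (H4) means that
$$\bar\rho_v\cong\theta\otimes\begin{pmatrix}\mathrm{nr}(\lambda)\prod_j\omega_j^{r_j+1}&*\\0&\mathrm{nr}(\lambda')\end{pmatrix},\qquad \theta(p)=1,\quad 0\le r_j\le p-3,$$
with the $r_j$ neither all $0$ nor all $p-3$. In particular $p\geq5$. We have $\theta^{-1}\otimes\bar\rho_v=\mathrm{Hom}_{\mathrm{Fil},\varphi}(M,A_{\rm cris}/p)$ for a Fontaine–Laffaille module $M=\prod_j(ke^j\oplus kf^j)$, with $e^j$ in degree $0$, $f^j$ in degree $r_j+1$, and
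$$\varphi(e^j)=\alpha_je^{j+1},\qquad\varphi_{r_j+1}(f^j)=\beta_j(f^{j+1}+x_je^{j+1}).$$
Here $\lambda=\prod\beta_j^{-1}$ and $\lambda'=\prod\alpha_j^{-1}$.

Call $J\subseteq\mathcal S$ *admissible* if $x_j\ne0$ whenever exactly one of $j,j+1$ lies in $J$. For $s\in\mathbb F_q$ put
$$\mu_J(s)=\prod_{j\in J}\sigma_j(s)^{p-1-r_j},\quad n(s)=\begin{pmatrix}[s]&1\\1&0\end{pmatrix},\quad S_J=\sum_{s\in\mathbb F_q}\mu_J(s)n(s),\quad\Pi=\begin{pmatrix}0&1\\p&0\end{pmatrix}.$$
Let $\chi_J=\theta\mu_{J^c}^{-1}\otimes\theta\mu_J^{-1}$, a character of the Iwahori subgroup $\mathrm{Iw}$ of $K=\mathrm{GL}_2(\mathcal O_L)$.

**Theorem 1.1** (Breuil–Diamond). *Let $J$ be admissible. The $\chi_J$-eigenspace of $\mathrm{Iw}$ in $\pi_{D,v}(\bar\rho)$ is a line. If $y$ spans it, there is a unique $x(J)\in k^\times$ such that $S_J\Pi y=x(J)\,S_{J^c}y$.*

**Theorem 1.2** (Breuil–Diamond). *For admissible $J$, the scalar $x(J)$ equals*
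$$\kappa(J):=-\theta(-1)\Big(\prod_{j\in J}\alpha_j\prod_{j\notin J}\beta_j\Big)^{-1}\ \frac{\prod_{j\in J,\ j+1\notin J}x_j(r_j+1)}{\prod_{j\notin J,\ j+1\in J}x_j(r_j+1)}.$$

The proof in [BD] uses [Br2] to classify the strongly divisible modules of type $\chi_J$ lifting $\bar\rho_v$, and computes their Fontaine–Laffaille modules. It obtains multiplicity one for $J=\emptyset$ by patching. It then reaches the other $J$ through the weight part of Serre's conjecture and the submodule structure of principal series. We keep from [BD] the idea of obtaining $x(J)$ from a Frobenius eigenvalue and a Jacobi sum, and replace those steps by the following.

1. A comparison of leading base $p$ digits shows that the $\varphi$-module of $\bar\rho_v$ has at most one model of type $J$, and one model can be written down. Its matrices display the Frobenius eigenvalue.
2. The same uniqueness bounds the first-order deformations of type $J$. Hence the Taylor–Wiles method, in the form of [Di], applies directly to every $J$. With Brochard's freeness criterion [Bro], we need only one set of auxiliary primes and a bound on a tangent space.
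3. Freeness then holds for all quotients of the principal series type at once. This gives $S_{J^c}y\neq0$ with no weight elimination.

Several of these ideas have antecedents. The uniqueness and the tangent bound are implicit in the explicit calculations of [Br2] and [BM]. Our proofs follow the pattern of Raynaud's dévissage [Ra] and of the computation of extension groups in [CEGS]. Frobenius eigenvalues are read off from Breuil–Kisin modules in [DL]. The use of Taylor–Wiles systems to control the constituents of a type comes from [EGS], and the removal of patching is due to Brochard. We use no result of [BD], [Br2], [BM] or [EGS]. Like [BD], we get non-vanishing from the theorem of Gee and Barnet-Lamb–Gee–Geraghty on modular lifts.

Section 2 is local. Section 3 recalls the definition of $\pi_{D,v}(\bar\rho)$ and proves the two theorems.

We end with notation. The coefficient field $E/\mathbb Q_p$ has integers $\mathcal O$, uniformizer $\varpi_E$ and residue field $k$, and is enlarged whenever convenient. The cyclotomic character is $\varepsilon$, with reduction $\omega$. Other $k^\times$-valued characters share their names with their Teichmüller lifts. This applies in particular to $\psi=\omega^{-1}\det\bar\rho$. Uniformizers correspond to geometric Frobenius elements $\mathrm{Fr}_w$, and $\mathrm{nr}(a)$ is the unramified character sending $p$ to $a$. We write $I_w$ for inertia, $q_w$ for the size of the residue field, $\mathrm{ad}^0=\mathrm{ad}^0\bar\rho$ and $h^i=\dim H^i$. A representation is *flat* if it comes from a finite flat group scheme. For $a\in E^\times$ and $c\in k^\times$, the notation $a\sim p^nc$ means that $p^{-n}a$ is a unit reducing to $c$.

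## 2. Local results

In this section $\bar\rho$ means $\bar\rho_v$. We take $\theta=1$ until Remark 2.5.3.

### 2.1. Preliminaries

We recall two results of integral $p$-adic Hodge theory and write down the $\varphi$-module of $\bar\rho$.

Let $e=q-1$, $\varpi^e=-p$, $L'=L(\varpi)$ and $\Delta=\mathrm{Gal}(L'/L)=\mathbb F_q^\times$. A compatible system $u$ of $p$-power roots of $\varpi$ generates a field $L'_\infty$ over $L'$. The system $z=u^e$ generates a field $L_\infty$ over $L$, and $\mathrm{Gal}(L'_\infty/L_\infty)=\Delta$.

For an $\mathcal O$-linear representation $T$ of $G_L$, let $\mathbb D(T)$ be the covariant étale $\varphi$-module of $T|_{G_{L'_\infty}}$, with its action of $\Delta$. The functor $\mathbb D$ is exact. The module $\mathbb D(T)$ has components indexed by $j\in\mathcal S$. The map $\varphi$ sends component $j-1$ to component $j$, with $\varphi(u)=u^p$, and $\Delta$ acts on $u$ in component $j$ by $\sigma_j$. For a lattice $\mathfrak M$, let $\varphi^*\mathfrak M$ denote the span of $\varphi(\mathfrak M)$.

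A lift $\rho$ of $\bar\rho$ to $\mathcal O$ is *of type $J$* if it has determinant $\psi\varepsilon$, is Barsotti–Tate over $L'$, and has inertial type $\mu_{J^c}^{-1}\oplus\mu_J^{-1}$. Its dual is $\rho^\vee=\rho\otimes(\psi\varepsilon)^{-1}$. We use the following facts.

**(K)** (Kisin [Ki1]; see [CL] for descent data.) Let $T$ be a stable lattice in a direct sum of duals of lifts of type $J$. Then $\mathbb D(T)$ has a $\Delta$-stable lattice $\mathfrak M(T)$, free over $\mathcal O[[u]]$, with $(z+p)\mathfrak M(T)\subseteq\varphi^*\mathfrak M(T)\subseteq\mathfrak M(T)$. Moreover $(\mathfrak M(T)/u)[1/p]\cong D_{\rm cris}(T[1/p]|_{G_{L'}})$, compatibly with $\varphi$ and $\Delta$.

**(B)** (Breuil [Br1, Thm. 3.4.3].) Restriction to $G_{L'_\infty}$ is fully faithful on flat representations of $G_{L'}$.

The next lemma is standard. We include its proof because the exact constants matter.

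**Lemma 2.1.1.** *The components of $\mathcal D=\mathbb D(\bar\rho^\vee)$ have $\Delta$-invariant $k((u))$-bases $\mathbf e_j,\mathbf f_j$ with*
$$\varphi(\mathbf e_{j-1})=\alpha_j\mathbf e_j,\qquad\varphi(\mathbf f_{j-1})=\beta_jz^{r_j+1}(\mathbf f_j+x_j\mathbf e_j).\tag{1}$$

*Proof.* Let $\mathfrak N$ be the $\varphi$-module over $k[[z]]$ defined by (1), and let $R=\mathcal O_{\mathbb C_p}^\flat$. We must identify $\bar\rho|_{G_{L_\infty}}$ with $\mathrm{Hom}_{\mathbb F_q[[z]],\varphi}(\mathfrak N,R)$. Both have $|k|^2$ elements.

For $i\le p-2$ the map $\varphi_i$ kills $\mathrm{Fil}^p(A_{\rm cris}/p)$, so $\bar\rho$ can be computed in the quotient by this ideal. That quotient is $R/z^p$, with $\mathrm{Fil}^i=(z^i)$ and $\varphi_i(z^ia)=a^p$, because $\varphi_1([z]+p)=1+[z]^p/p$ maps to $1$.

Let $\iota:M\to\mathfrak N$ be the $k$-linear map $e^j\mapsto\mathbf e_{j-1}$, $f^j\mapsto\mathbf f_{j-1}$. Then (1) says that $\varphi(\iota m)=z^i\iota(\varphi_im)$ for a basis vector $m$ of degree $i$. So each $\ell:\mathfrak N\to R$ gives an element $m\mapsto\ell(\iota m)^p$ of $\bar\rho$. This assignment is $k$-linear and $G_{L_\infty}$-equivariant. If $\ell\neq0$ were in its kernel, the least $z$-adic valuation $a$ on $\ell(\mathfrak N)$ would be at least $1$. But $z^{p-2}\mathfrak N\subseteq\varphi^*\mathfrak N$ gives $pa\le a+p-2$, a contradiction. ∎

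### 2.2. Uniqueness of the model

We find all the lattices in $\mathcal D$ that could come from a lift of type $J$. Here $J$ is arbitrary, and $P$ denotes one of $J$ and $J^c$.

**Definition 2.2.1.** A *model* of an étale $\varphi$-module over $k((u))$ with $\Delta$-action is a $\Delta$-stable lattice $\mathfrak M=\prod\mathfrak M_j$ such that $z\mathfrak M\subseteq\varphi^*\mathfrak M\subseteq\mathfrak M$, and such that no characters of $\Delta$ other than $\mu_J,\mu_{J^c}$ occur in $\mathfrak M/u\mathfrak M$.

In a short exact sequence, a model of the middle term induces models of the outer terms. A sum of two models is a model. In the situation of (K), $\mathfrak M(T)/\varpi_E$ is a model of $\mathbb D(T/\varpi_E)$.

Put $d_j(P)=p-1-r_j$ for $j\in P$, and $d_j(P)=0$ otherwise. Let $n_j(P)=\sum_{i=0}^{f-1}d_{j-i}(P)p^i$. Then
$$0\le n_j(P)<e,\qquad\sigma_j^{n_j(P)}=\mu_P,\qquad p\,n_{j-1}(P)=n_j(P)+e\,d_j(P).\tag{2}$$
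The leading digit of $n_j(P)$ is $d_{j+1}(P)$. It is at least $2$ if $j+1\in P$, and is $0$ otherwise. In particular $\mu_J\ne\mu_{J^c}$.

Let $\mathcal D'\subset\mathcal D$ be spanned by the $\mathbf e_j$, and let $\mathcal D''=\mathcal D/\mathcal D'$.

**Lemma 2.2.2.** *Each of $\mathcal D'$ and $\mathcal D''$ has at most one model.*

*Proof.* Write the generators of a model as $u^{\nu_j}\mathbf e_j$, respectively as $u^{n_j(J)+n_j(J^c)-e-\nu_j}\mathbf f_j$. By (1) and (2), in both cases the definition reads
$$0\le p\nu_{j-1}-\nu_j\le e,\qquad\sigma_j^{\nu_j}\in\{\mu_J,\mu_{J^c}\}.$$
Applying the inequalities to the least and the greatest $\nu_{j-1}$ gives $0\le\nu_j\le e/(p-1)<2p^{f-1}$. The second condition then gives $\nu_j=n_j(P)$ for some $P$. Its leading digit is less than $2$, so $P$ is the one of $J,J^c$ that does not contain $j+1$. ∎

**Proposition 2.2.3.** *The module $\mathcal D$ has exactly one model $\mathfrak M$. Its $j$-th component has the basis $m_j^J,m_j^{J^c}$, where*
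$$m_j^P=\begin{cases}u^{n_j(P)}\mathbf e_j&\text{if }j+1\notin P,\\u^{n_j(P)}z^{-1}\mathbf f_j&\text{if }j+1\in P.\end{cases}$$
*Given $j$, choose $P\ni j$, order both bases as $(P,P^c)$, and put $\delta=n_j(P)-n_j(P^c)$. Then $\varphi:\mathfrak M_{j-1}\to\mathfrak M_j$ has matrix*
$$C_j=\begin{pmatrix}\beta_jz&0\\\beta_jx_ju^\delta&\alpha_j\end{pmatrix}\ \text{ if }j+1\in P,\qquad C_j=\begin{pmatrix}\beta_jx_j&\alpha_ju^{-\delta}\\\beta_ju^{e+\delta}&0\end{pmatrix}\ \text{ if }j+1\notin P.\tag{3}$$

*Proof.* By Lemma 2.2.2, two models and their sum induce the same lattices in $\mathcal D'$ and in $\mathcal D''$. So the three coincide.

For existence, note that $\Delta$ acts on $m_j^P$ by $\mu_P$. For $P\ni j$, (1) and (2) give
$$\varphi(m_{j-1}^P)=\beta_ju^{n_j(P)}(\mathbf f_j+x_j\mathbf e_j),\qquad\varphi(m_{j-1}^{P^c})=\alpha_ju^{n_j(P^c)}\mathbf e_j,$$
which is (3). The leading digits show that $0<\delta<e$ in the first case and $-e<\delta<0$ in the second. Thus $C_j$ is integral. Its determinant is $\pm\alpha_j\beta_jz$, so $zC_j^{-1}$ is integral too. ∎

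Observe that $J$ is admissible exactly when *every $C_j$ has a unit on its diagonal*.

### 2.3. Frobenius eigenvalues

We read off the leading term of a Frobenius eigenvalue from (3).

**Proposition 2.3.1.** *Let $J$ be admissible and let $\rho$ be a lift of type $J$. Write $\mathrm{WD}(\rho(-1))=\eta_1\oplus\eta_2$, with $\eta_1=\mu_{J^c}^{-1}$ on $\mathcal O_L^\times$. Then $\eta_1(p)\sim\prod_jA_j$, where:*

| | $j,j+1\notin J$ | $j,j+1\in J$ | $j\in J,\ j+1\notin J$ | $j\notin J,\ j+1\in J$ |
|---|---|---|---|---|
| $A_j$ | $1/\beta_j$ | $p/\alpha_j$ | $x_j/\alpha_j$ | $-p/(\beta_jx_j)$ |

*Proof.* By uniqueness, $\mathfrak M(\rho^\vee)$ reduces to $\mathfrak M$. Lift the $m_j^P$ to $\Delta$-eigenvectors, and let $\tilde C_j$ be the resulting matrices of $\varphi$. The determinant of $\tilde C_j$ is $\Delta$-invariant, so it lies in $\mathcal O[[z]]$. It divides $(z+p)^2$ and reduces to $\pm\alpha_j\beta_jz$. Hence it is $z+p$ times a unit lifting $\pm\alpha_j\beta_j$.

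Modulo $u$ the matrix $\tilde C_j$ is diagonal, because $\mu_J\ne\mu_{J^c}$. One diagonal entry lifts the unit in (3), and the determinant gives the other. In the two cases of (3), the entries are therefore $\sim(p\beta_j,\ \alpha_j)$ and $\sim(\beta_jx_j,\ -p\alpha_j/x_j)$. In every case the $\mu_J$-entry is $\sim\alpha_j\beta_jA_j$.

By (K), the product of these entries is the eigenvalue of $\varphi^f$ on the $\mu_J$-part of $D_{\rm cris}(\rho^\vee|_{G_{L'}})$. Since $p$ is a norm from $L'$ and $\rho^\vee=\rho(-1)\otimes\psi^{-1}$, this eigenvalue is $\eta_1(p)/\psi(p)$. Finally $\psi(p)\sim\prod(\alpha_j\beta_j)^{-1}$. ∎

### 2.4. First-order deformations

We use the same model to bound a tangent space.

Consider lifts $\rho_A$ of $\bar\rho$ to local $\mathcal O$-subalgebras $A\subseteq\mathcal O^n$, all of whose specializations are of type $J$. Each $\mathcal O$-algebra surjection $A\to k[\epsilon]$ gives a first-order deformation $\rho_\epsilon$. Let $\mathcal L_v\subseteq H^1(G_L,\mathrm{ad}^0)$ be the span of the classes of all such $\rho_\epsilon$.

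**Proposition 2.4.1.** *If $J$ is admissible, then $\dim\mathcal L_v\le f+h^0(G_L,\mathrm{ad}^0)$.*

*Proof.* We may assume that a lift of type $J$ exists. Then $\bar\rho$ and the extensions in $\mathcal L_v$ are flat over $L'$. The groups $G_{L'}$ and $G_{L_\infty}$ generate $G_L$. By (B), restriction to $G_{L_\infty}$ is therefore injective on $\mathcal L_v$ and does not change $H^0(\mathrm{ad}^0)$.

The cohomology of $G_{L_\infty}$ in $\mathrm{ad}^0$ is computed by $1-\Phi$ on the space of $\Delta$-equivariant trace-zero endomorphisms $X=(X_j)$ of $\mathcal D$, where $\Phi(X)_j=C_j\varphi(X_{j-1})C_j^{-1}$. In this space consider the lattices
$$\Lambda=\{X:X\mathfrak M\subseteq\mathfrak M\}\subseteq\Lambda'=\{X:X\varphi^*\mathfrak M\subseteq\mathfrak M\}.$$

*The classes in $\mathcal L_v$ are represented in $\Lambda'$.* The image of $\mathfrak M(\rho_A^\vee)$ is a model of $\mathbb D(\rho_\epsilon^\vee)$. By uniqueness it is an extension of $\mathfrak M$ by $\epsilon\mathfrak M$. In a lifted eigenbasis its matrices are $(1+\epsilon X_j)C_j$, and the class of $\rho_\epsilon$ is that of the trace-zero part of $X$. The definition of a model makes $X_jC_j$ and $\mathrm{adj}(C_j)X_j$ integral. Adding the adjugate of the second matrix to the first shows that $\mathrm{tr}(X_j)C_j$ is integral. As $C_j$ has a unit entry, $\mathrm{tr}(X_j)$ is integral. So the trace-zero part of $X$ lies in $\Lambda'$.

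*We have $\dim\Lambda'/\Lambda\le f$.* Let $m$ be a column of $C_j$ containing a unit, and complete it to an eigenbasis $m,m'$ of $\mathfrak M_j$. Then $m,zm'$ is a basis of $(\varphi^*\mathfrak M)_j$. In the basis $m,m'$, an element of $\Lambda'_j$ has integral first column, hence integral diagonal. Its remaining entry lies in a prescribed $\Delta$-eigenspace of $z^{-1}k[[u]]$, which is one-dimensional modulo $k[[u]]$.

Finally $\Phi(\Lambda)\subseteq\Lambda'\subseteq z^{-1}\Lambda$. Thus $\Phi(z^n\Lambda)\subseteq z^{pn-1}\Lambda$, and $1-\Phi$ is bijective on $z\Lambda$. The cokernel of $1-\Phi:\Lambda\to\Lambda'$ therefore has dimension $\dim\Lambda'/\Lambda+\dim\ker(1-\Phi)\le f+h^0(G_L,\mathrm{ad}^0)$. ∎

### 2.5. Principal series and Jacobi sums

We make two computations with $\mathrm{GL}_2(\mathbb F_q)$. The first is a rearrangement of the one in [BD, §2.5].

**Proposition 2.5.1.** *Let $J\ne\mathcal S$ be admissible. Let $y$ be a $\chi_J$-eigenvector in a torsion-free $\mathcal O$-linear representation of $\mathrm{GL}_2(L)$. Suppose that $S_\emptyset\Pi y=ay$ with $a\sim\prod A_j$. Then $S_J\Pi y\equiv\kappa(J)S_{J^c}y\pmod{\varpi_E}$.*

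*Proof.* The vector $y'=\Pi y$ has character $\mu_J^{-1}\otimes\mu_{J^c}^{-1}$. We expand $aS_{J^c}y=S_{J^c}S_\emptyset y'$. The terms $n(s)n(0)y'=y'$ contribute nothing, since $\sum_s\mu_{J^c}(s)=0$. For $t\neq0$ we have
$$n(s)n(t^{-1})=n(s+t)\begin{pmatrix}t^{-1}&1\\0&-t\end{pmatrix}\quad\text{in }\mathrm{GL}_2(\mathbb F_q).$$
So the coefficient of $n(s)y'$ is $\sum_{t\ne0}\mu_{J^c}(1-s/t)\mu_J(t)$. Put $\mathbf J=\sum_{t\ne0}\mu_J(t)^{-1}\mu_{J^c}(1-t)$. We obtain
$$aS_{J^c}y=\mathbf J\,S_J\Pi y,$$
with an extra term $q\,n(0)y'$ on the right if $J=\emptyset$. In that case $\mathbf J=-1$ and $a\sim\lambda=-\kappa(\emptyset)$, so we are done.

For $J\ne\emptyset$ we use Stickelberger's congruence [La, Ch. 1]. Suppose that the characters $\prod\sigma_j^{-a_j}$ and $\prod\sigma_j^{-b_j}$ and their product $\prod\sigma_j^{-c_j}$ are nontrivial, with all exponents in $[0,p-1]$. Then their Jacobi sum is
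$$\sim-(-p)^n\prod_j\frac{c_j!}{a_j!\,b_j!},\qquad n=\frac1{p-1}\sum_j(a_j+b_j-c_j).$$
For $\mu_J^{-1}$ and $\mu_{J^c}$ the exponents are those below. Position $j$ receives a carry exactly when $j+1\in J$, so $n=|J|$. The last row is the leading term of $c_j!/(a_j!\,b_j!)$, multiplied by $-p$ when $j+1\in J$.

| | $j,j+1\notin J$ | $j,j+1\in J$ | $j\in J,\ j+1\notin J$ | $j\notin J,\ j+1\in J$ |
|---|---|---|---|---|
| $a_j$ | $0$ | $p-1-r_j$ | $p-1-r_j$ | $0$ |
| $b_j$ | $r_j$ | $p-1$ | $p-1$ | $r_j$ |
| $c_j$ | $r_j$ | $p-1-r_j$ | $p-2-r_j$ | $r_j+1$ |
| $B_j$ | $1$ | $p$ | $1/(r_j+1)$ | $-p(r_j+1)$ |

Thus $a/\mathbf J\sim-\prod_jA_j/B_j=\kappa(J)$. ∎

Let $W_J=\mathrm{ind}_{\rm Iw}^K\chi_J$ over $\mathcal O$, with reduction $\overline W_J$. Let $\phi_J$ be its standard generator, supported on $\mathrm{Iw}$. Put $\tau=\bigotimes_j(\mathrm{Sym}^{r_j}k^2)^{\sigma_j}$. We need only the following well-known facts (cf. [BS]).

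**Lemma 2.5.2.** *(i) For every $J$, $\tau$ is a constituent of $\overline W_J$.*

*(ii) For $J\ne\emptyset,\mathcal S$, it is a constituent of the subrepresentation generated by $S_{J^c}\phi_J$.*

*(iii) The vector $S_\emptyset\phi_{\mathcal S}\in\overline W_{\mathcal S}$ generates a copy of $\tau$.*

*Proof.* The twist $\overline W_J\otimes(\mu_{J^c}\circ\det)$ is the space of functions on $\mathbb F_q^2$ that are homogeneous of character $\mu_{J^c}/\mu_J$. Let $X_j,Y_j$ be the coordinates composed with $\sigma_j$. Filter the algebra of all functions by degree in these. The associated graded algebra is $\bigotimes_jk[X_j,Y_j]/(X_j^p,Y_j^p)$.

In the $j$-th factor, the part of degree $r_j$ is $\mathrm{Sym}^{r_j}$. Pairing into the top degree shows that the part of degree $2p-2-r_j$ is $\mathrm{Sym}^{r_j}\otimes\det^{p-1-r_j}$. Take the former for $j\in J$ and the latter for $j\notin J$. The product is $\tau\otimes(\mu_{J^c}\circ\det)$, and it has the required homogeneity. This proves (i). In the same description $S_\emptyset\phi_{\mathcal S}=\prod X_j^{r_j}$, which proves (iii).

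For (ii), the diagonal torus acts on $\phi_J$ and $n(0)\phi_J$ by $\chi_J$ and $\chi_{J^c}$, both different from $\chi_\emptyset$. It acts without multiplicity on the span of the $n(s)\phi_J$ with $s\ne0$. Hence $S_{J^c}\phi_J$, which has character $\chi_\emptyset$, spans the $\chi_\emptyset$-eigenspace of the torus. This character occurs in $\tau$. So $\tau$ does not occur in the quotient by the subrepresentation in (ii), and (i) concludes. ∎

**Remark 2.5.3.** For general $\theta$, twist the Galois representations by $\theta$, and twist $W_J$ and $\tau$ by $\theta\circ\det$. Propositions 2.3.1, 2.4.1 and 2.5.1 and Lemma 2.5.2 remain valid. The sign $\theta(-1)$ in $\kappa(J)$ is $\theta(\det\Pi)$.

## 3. Global results

### 3.1. Preliminaries

We collect standard facts on the Shimura curves $X_V$ attached to compact open subgroups $V\subset D_f^\times$, with the conventions of [BD, §3.1].

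Put $H^1(V,A)=H^1_{\text{ét}}(X_{V,\overline{\mathbb Q}},A)(1)$ and $\pi_D(\bar\rho)=\mathrm{Hom}_{G_F}(\bar\rho,\varinjlim H^1(V,k))$. We have $\varinjlim H^1(V,\overline{\mathbb Q}_p)=\bigoplus_\pi\rho_\pi\otimes\pi_f$, where $\pi$ runs over the automorphic representations of parallel weight $2$. The central character of $\pi$ is $\varepsilon^{-1}\det\rho_\pi$.

By [Ca1] and [Sa], $\pi_w$ corresponds to $\mathrm{WD}(\rho_\pi(-1)|_{G_w})$ at every finite place. The normalization matches $\eta_1\oplus\eta_2$ with the unnormalized induction of $\eta_1|\cdot|\otimes\eta_2$. If the $\eta_i$ are tame, the vectors fixed by the matrices that are upper unipotent mod $w$ form a plane. On it, the Iwahori subgroup and the operator $\sum_s\left(\begin{smallmatrix}\varpi_w&[s]\\0&1\end{smallmatrix}\right)$ have the joint eigenvalues
$$(\eta_1\otimes\eta_2,\ \eta_1(\varpi_w))\quad\text{and}\quad(\eta_2\otimes\eta_1,\ \eta_2(\varpi_w)).\tag{4}$$
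At $v$, with $\varpi_v=p$, this operator is $S_\emptyset\Pi$.

Let $\mathfrak m$ be the maximal ideal of the Hecke algebra at almost all places at which $T_w=q_w\operatorname{tr}\bar\rho(\mathrm{Fr}_w)$ and the centre acts by $\psi$. By (H1) and [BDJ, Lemmas 4.6, 4.10, 4.11], evaluation is an isomorphism
$$\bar\rho\otimes\pi_D(\bar\rho)^V\cong H^1(V,k)[\mathfrak m].\tag{5}$$

**Lemma 3.1.1.** *Let $V$ be normal in a compact open subgroup $U$, and let $\Gamma=U\mathbb A_{F,f}^\times/VF^\times$. Then $H^1(V,\mathcal O)_{\mathfrak m}$ is a projective $\mathcal O[\Gamma]$-module with reduction $H^1(V,k)_{\mathfrak m}$.*

*Proof.* The cohomology of a curve is torsion-free. It therefore suffices to show that $H^1(V,k)_{\mathfrak m}$ is free over $k[\Gamma']$, for a Sylow $p$-subgroup $\Gamma'$.

The stabilizer in $\Gamma$ of a point of $X_V(\mathbb C)$ is a quotient of a finite subgroup of $D^\times/F^\times$. An element of order $p$ in $D^\times/F^\times$ would force $[F(\zeta_p):F]\le2$. But this degree is $p-1\ge4$, because $v$ is unramified. So $\Gamma'$ acts freely.

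The groups $H^0$ and $H^2$ of $X_V$ are Eisenstein, so they vanish at $\mathfrak m$. The Hochschild–Serre spectral sequence then identifies $H^2(\Gamma',H^1(V,k)_{\mathfrak m})$ with a localization of $H^3(X_V(\mathbb C)/\Gamma',k)=0$. For a $p$-group this implies freeness [Bw, VI.8.5]. ∎

Let $\Gamma_0$ be normal in $\Gamma$, and let $N$ be a representation of $\Gamma$ that is finite free over $A\in\{\mathcal O,k\}$. By the lemma, $\mathrm{Hom}_{\Gamma_0}(N,H^1(V,A)_{\mathfrak m})$ is projective over $A[\Gamma/\Gamma_0]$. Its formation is exact in $N$ and commutes with reduction.

We also use the Kummer criterion at $w\mid p$: a mod $p$ extension of a trivial representation by copies of $\omega$ is flat if and only if its Kummer classes come from units. For necessity, the minimal and maximal models of [Ra] reduce one to a multiplicative subgroup with étale quotient.

### 3.2. The local factor

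We recall the definition of $\pi_{D,v}(\bar\rho)$ from [BD, §§3.3, 3.5] and, as there, identify the lifts that it selects away from $v$.

Let $S$ be the set of finite places $w\ne v$ that divide $p\operatorname{disc}D$ or at which $\bar\rho$ ramifies, and put $\Sigma=S\cup\{v\}$. Each $w\in S$ carries a group $U_w$ and an $\mathcal O$-linear representation $\vartheta_w$ of it, with kernel $V_w$. In the first two cases there are also an operator $T_w$ and a scalar $t_w\in k^\times$. Any choices involved are fixed once and for all.

**I.** Suppose $w\mid p$, and write $\bar\rho_w=\left(\begin{smallmatrix}\xi\omega&*\\0&\xi'\end{smallmatrix}\right)$. If $\xi=\xi'$ on $I_w$ and $\xi^{-1}\bar\rho_w$ is flat, then $U_w=\mathrm{GL}_2(\mathcal O_{F_w})$ and $\vartheta_w=\xi\circ\det$. Otherwise $U_w$ is the Iwahori subgroup and $\vartheta_w=\xi\otimes\xi'$. Put $T_w=[V_w\,\mathrm{diag}(\varpi_w,1)V_w]$ and $t_w=\xi(\varpi_w)$.

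**II.** Suppose $w\mid\operatorname{disc}D$ and $\bar\rho_w=\xi\otimes\left(\begin{smallmatrix}\omega&*\\0&1\end{smallmatrix}\right)$. Then $U_w=\mathcal O_{D_w}^\times$ and $\vartheta_w=\xi\circ\mathrm{Nrd}$. The operator $T_w$ is the action of a uniformizer of $D_w$, and $t_w$ is the value of $\xi\circ\mathrm{Nrd}$ on it.

**III.** Suppose $w\nmid p\operatorname{disc}D$ and $\bar\rho_w$ is reducible. Choose $\xi$ so that the conductor $w^n$ of $\xi^{-1}\bar\rho_w$ is minimal. Then $U_w$ consists of the integral invertible matrices $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $w^n\mid c$, and $\vartheta_w(g)=\xi(\det g)\,(\psi\xi^{-2})(d)$. The last factor is omitted if $n=0$.

**IV.** Suppose $\bar\rho_w$ is irreducible. Its image is solvable and $p\geq5$, so the image has order prime to $p$. Then $U_w=\mathcal O_{D_w}^\times$, and $\vartheta_w$ is a lattice in a type for the Teichmüller lift of $\bar\rho|_{I_w}$. This type occurs once in the representations of $D_w^\times$ with that inertial parameter, and in no others.

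Let $S'$ be the set of places in cases I and II. Put $\vartheta=\bigotimes_{w\in S}\vartheta_w$ and $U^v=\prod_{w\ne v}U_w$, with $U_w$ maximal for $w\notin\Sigma$. Then
$$\pi_{D,v}(\bar\rho)=\{h\in\mathrm{Hom}_{U^v}(\vartheta,\pi_D(\bar\rho)):T_wh=t_wh\text{ for all }w\in S'\}.$$

We sort the places of $S$ into three kinds, and for each we define the *minimal* lifts $\rho$ of $\bar\rho_w$ with determinant $\psi\varepsilon$.

- The *rigid* places are those in cases III and IV where $\bar\rho(I_w)$ has order prime to $p$. Minimal means $\rho(I_w)\cong\bar\rho(I_w)$.
- The *special* places are the other $w\nmid p$, and the $w\mid p$ where $\xi=\xi'$ and $\xi^{-1}\bar\rho_w$ is not flat. Here $\bar\rho_w=\xi\otimes\left(\begin{smallmatrix}\omega&*\\0&1\end{smallmatrix}\right)$, after an unramified change of $\xi$ in case III, and we put $\xi'=\xi$. Minimal means $\rho\cong\xi\otimes\left(\begin{smallmatrix}\varepsilon&*\\0&1\end{smallmatrix}\right)$.
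- The *ordinary* places are the other $w\mid p$. Minimal means that $\rho$ is potentially crystalline with a subrepresentation $\varepsilon\tilde\xi$, where $\tilde\xi$ lifts $\xi$ and $\tilde\xi/\xi$ is unramified.

**Lemma 3.2.1.** *Each $\bar\rho_w$ with $w\in S$ has a minimal lift, and $\bar\rho_v$ has a lift of type $\emptyset$.*

*Proof.* At a rigid place, $G_w/\ker(\bar\rho|_{I_w})$ has $p$-cohomological dimension $1$, so there is no obstruction. If $\xi=\xi'$, lift the Kummer class, using units at an ordinary place.

If $\xi\ne\xi'$, then $H^2(G_w,k(\omega\xi/\xi'))=0$, so the extension class lifts to $H^1(G_w,\mathcal O(\varepsilon\xi/\xi'))$. The lift is potentially crystalline, because $H^1_f=H^1$ for this character. The same argument applies at $v$. ∎

In particular, at an ordinary place with $\xi=\xi'$ on $I_w$, the twist $\xi^{-1}\bar\rho_w$ is flat.

Let $\pi$ have central character $\psi$, with $\rho_\pi$ lifting $\bar\rho$. For $w\in S$, let $Y_w=\mathrm{Hom}_{U_w}(\vartheta_w,\pi_w)$. If $w\in S'$, keep only the generalized eigenspaces of $T_w$ whose eigenvalues lift $t_w$.

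**Lemma 3.2.2.** *The space $Y_w$ is a line if $\rho_\pi|_{G_w}$ is minimal, and is zero otherwise.*

*Proof.* By genericity and local-global compatibility, $\rho_\pi|_{G_w}\cong\eta\otimes\left(\begin{smallmatrix}\varepsilon&*\\0&1\end{smallmatrix}\right)$ exactly when $\pi_w$ is $\mathrm{St}\otimes\eta$ or $\eta\circ\mathrm{Nrd}$. Then $\eta^2=\psi$. At a special place, $\eta$ therefore equals $\xi$ as soon as it lifts $\xi$, and it does so automatically if $\bar\rho_w$ is non-split. This settles case II. Case IV is the defining property of the type.

In case III, the conductor of $\xi^{-1}\rho_\pi$ is at least $w^n$. Equality holds exactly when its inertia invariants have the same dimension as those of $\xi^{-1}\bar\rho_w$. By the theory of new vectors, $Y_w$ is then a line, and it is zero otherwise. Equality means that $\xi^{-1}\rho_\pi|_{I_w}$ is $1\oplus\psi\xi^{-2}$ at a rigid place, and is unipotent at a special place. This is minimality.

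At a special $w\mid p$, the twist $\pi_w\otimes\xi^{-1}$ is ramified, since $\xi^{-1}\bar\rho_w$ is not flat. So it has Iwahori invariants only if $\pi_w=\mathrm{St}\otimes\xi$. They then form a line on which $T_w=\xi(\varpi_w)$.

At an ordinary place, $\vartheta_w$ occurs in $\pi_w$ exactly when the parameter of $\pi_w$ is $\eta_1\oplus\eta_2$, with no monodromy and with restriction $\xi\oplus\xi'$ to inertia. It then occurs once. The operator $T_w$ acts by $\eta_1(\varpi_w)$, or by $\eta_1(\varpi_w)+\eta_2(\varpi_w)$ if $U_w$ is maximal, and $\eta_1\eta_2(\varpi_w)=q_w\psi(\varpi_w)$. So $Y_w\ne0$ exactly when one of the $\eta_i$ is unit-valued and lifts $\xi$. By weak admissibility, this means that $\varepsilon\eta_i$ is a subrepresentation as in the definition of minimality. ∎

### 3.3. Spaces of forms

We introduce the Hecke modules used in the rest of the proof.

Let $Q$ be a finite set of *Taylor–Wiles places*: these are places $w\notin\Sigma$ with $q_w\equiv1\pmod p$ at which $\bar\rho(\mathrm{Fr}_w)$ has distinct eigenvalues $t_w,t'_w$. For $w\in Q$, replace $U_w$ by the Iwahori subgroup. Let $\Delta_w$ be the quotient of order $p$ of $\mathbb F_{q_w}^\times$, and let $V_w$ be the kernel of $a/d:U_w\to\Delta_w$. Define $T_w$ as in case I, and put $\Delta_Q=\prod\Delta_w$.

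Let $U_v=K$ and $V_v=1+p\mathrm M_2(\mathcal O_L)$, and let $V_w=U_w$ outside $\Sigma\cup Q$. For $U=\prod U_w$ and $V=\prod V_w$ we have $\Gamma=\Gamma_0\times\Delta_Q$, where $\Gamma_0$ is the kernel of the maps $a/d$.

Let $N$ be a representation of $\mathrm{GL}_2(\mathbb F_q)$ with central character $\psi$, finite free over $A\in\{\mathcal O,k\}$. Let $\mathbb A_{F,f}^\times$ act on $N\otimes\vartheta$ by $\psi$, and put
$$C_Q(N)=\mathrm{Hom}_{\Gamma_0}(N\otimes\vartheta,H^1(V,A))_{\mathfrak m_Q}.$$
Here $\mathfrak m_Q$ is the maximal ideal of $\tilde{\mathbb T}=\mathcal O[\Delta_Q][T_w:w\notin\Sigma\text{ or }w\in S']$ at which $T_w=t_w$ for $w\in S'\cup Q$, and $T_w=q_w\operatorname{tr}\bar\rho(\mathrm{Fr}_w)$ for the other $w$.

**Proposition 3.3.1.** *(i) On $k$-representations, $C_Q$ is exact and its values are free over $k[\Delta_Q]$. The module $C_Q(W_J)$ is free over $\mathcal O$, with reduction $C_Q(\overline W_J)$.*

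*(ii) For a $k$-representation $N$, the space $C_Q(N)[\mathfrak m_Q]$ is a sum of copies of $\bar\rho$. It contains a copy of*
$$C_\emptyset(N)[\mathfrak m_\emptyset]=\bar\rho\otimes\mathrm{Hom}_K(N,\pi_{D,v}(\bar\rho)).$$

*(iii) We have $C_Q(W_J)\otimes\overline{\mathbb Q}_p=\bigoplus\rho_\pi$, where each $\pi$ occurs at most once and $\tilde{\mathbb T}$ acts on each summand by a character. These $\rho_\pi$ lift $\bar\rho$, have determinant $\psi\varepsilon$, and are minimal at $S$, of type $J$ at $v$, and unramified outside $\Sigma\cup Q$. If $Q=\emptyset$, every such $\pi$ occurs.*

*Proof.* Part (i) follows from Lemma 3.1.1.

Part (ii) follows from (5), except for the embedding. Add the places $w\in Q$ one at a time, and put $d_w=\mathrm{diag}(1,\varpi_w)$. If $h$ is spherical with $T_w$-eigenvalue $t_w+t'_w$, then $t_wh-d_wh$ is Iwahori-fixed with eigenvalue $t_w$. If it vanished for some $h\ne0$, then $d_w$ and its Weyl conjugate would both act on $h$ by $t_w$. This would give $t_w^2=\psi(\varpi_w)=t_wt'_w$, which is false.

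In (iii), the multiplicity of $\rho_\pi$ is a product of local multiplicities. Those at $S$ are given by Lemma 3.2.2. At $v$, the character $\chi_J$ is regular, so it occurs once if $\rho_\pi$ is of type $J$ and not at all otherwise. At $w\in Q$, a contributing $\pi_w$ is a tame principal series, since a twist of Steinberg would force $t_w=t'_w$. By (4), at most one line survives localization. ∎

### 3.4. Existence of lifts

We produce one automorphic lift, and deduce that the relation of Theorem 1.2 holds on a non-zero vector.

**Theorem 3.4.1** ([Ge, Cor. 3.1.7], [BLGG2, Thm. 2.1.2]). *For each $w\in\Sigma$, consider the lifts of $\bar\rho_w$ with determinant $\psi\varepsilon$ and a given inertial type, potentially Barsotti–Tate if $w\mid p$. Choose an irreducible component of the generic fibre of their lifting ring. Then $\bar\rho$ has a lift with determinant $\psi\varepsilon$, unramified outside $\Sigma$, which lies on the chosen components and comes from a Hilbert modular form of parallel weight $2$.*

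The second reference supplies hypothesis (ord) of the first. It needs $\bar\rho(G_{F(\zeta_p)})$ to be adequate, which follows from (H1). For projective image $\mathrm{PGL}_2(\mathbb F_5)$, the required vanishing of $H^1(\mathrm{PGL}_2(\mathbb F_5),\mathrm{ad}^0)$ is seen by restricting to a Borel subgroup.

**Proposition 3.4.2.** *We have $C_\emptyset(W_\emptyset)\ne0$.*

*Proof.* Let $B$ be the set of special places above $p$. For $w\in S\setminus B$, there is a component consisting of minimal lifts, by Lemma 3.2.1 and the following observations.

- At a rigid place, minimality is determined by the inertial type if that type is non-scalar. If it is scalar, the twists of unramified lifts form a component.
- At a special $w\nmid p$, the minimal lifts form a component [Ki2, §2.6].
- At an ordinary place, fix the type $\xi\oplus\xi'$. Minimality says that $\operatorname{tr}(g\mid\mathrm{WD}(\rho(-1)))$ reduces to $\xi(g)$ for every lift $g$ of $\mathrm{Fr}_w$. This trace is a regular function on the generic fibre [Ki3, Thm. 2.5.5], with integral values. It thus lies in the normalization of the integral model of each component, which is a local ring. So the condition holds on a whole component if it holds at one point.

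At $v$, choose a component of type $\emptyset$. At $w\in B$, choose any potentially Barsotti–Tate component; one exists by [BLGG1, Lemma 6.1.6]. Theorem 3.4.1 and the Jacquet–Langlands correspondence give a $\pi$ that satisfies the conditions of Proposition 3.3.1(iii), except at $B$.

For $w\in B$, temporarily let $U_w$ be the pro-$p$ Iwahori subgroup, shrink $V_w$ until $\pi_w^{V_w}\ne0$, and omit $\vartheta_w$ and $T_w$. Let $\Gamma_0$ be generated by the centre and the $U_w$ with $w\notin B$. The resulting analogue of $C_\emptyset(W_\emptyset)$ is non-zero. By Lemma 3.1.1 it is projective over the group ring of the $p$-group $\Gamma/\Gamma_0$, so it has non-zero invariants. We may therefore choose $\pi$ with pro-$p$ Iwahori invariants at every $w\in B$.

If such a $\pi_w$ were a principal series, $\xi^{-1}\bar\rho_w$ would become flat over a tame extension. This is impossible, since the valuation of its Kummer class stays non-zero mod $p$. So $\pi_w$ is a twist of Steinberg. As $\bar\rho_w$ is non-split, $\rho_\pi$ is minimal at $w$, by the first paragraph of the proof of Lemma 3.2.2. ∎

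**Proposition 3.4.3.** *(i) If $\tau$ is a constituent of a $k$-representation $N$, then $C_Q(N)\ne0$ for every $Q$.*

*(ii) If $J\ne\mathcal S$ is admissible, there is a non-zero $\chi_J$-eigenvector $y\in\pi_{D,v}(\bar\rho)$ with $S_J\Pi y=\kappa(J)S_{J^c}y$.*

*Proof.* We first prove (ii) assuming that $C_\emptyset(W_J)\ne0$. Take an element of this module that is not divisible by $\varpi_E$ and lies in a single summand $\rho_\pi$. View it as a $\chi_J$-eigenvector $\hat y$ in $\mathrm{Hom}_{U^v}(\vartheta,\varinjlim H^1(V,\mathcal O))$. By (4) and Proposition 2.3.1, $S_\emptyset\Pi\hat y=a\hat y$ with $a\sim\prod A_j$. So Proposition 2.5.1 applies. The reduction of $\hat y$ is non-zero and killed by $\mathfrak m_\emptyset$, so by (5) it is a non-zero element of $\bar\rho\otimes\pi_{D,v}(\bar\rho)$. A suitable linear form on $\bar\rho$ sends it to the required $y$.

By Proposition 3.4.2, this applies to $J=\emptyset$, where it also gives $S_\emptyset\Pi y=\lambda y\ne0$. The map $\overline W_{\mathcal S}\to\pi_{D,v}(\bar\rho)$ sending $\phi_{\mathcal S}$ to $\Pi y$ therefore embeds $\tau$, by Lemma 2.5.2(iii). Now (i) follows from Proposition 3.3.1(i) and (ii). Finally, (i) and Lemma 2.5.2(i) show that $C_\emptyset(W_J)\ne0$ for every $J$. ∎

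### 3.5. Deformations

We bound the number of generators of a Hecke algebra.

Choose a set $Q$ of Taylor–Wiles places such that
$$H^1(G_{F,\Sigma},\mathrm{ad}^0(1))\longrightarrow\prod_{w\in Q}H^1(G_w,\mathrm{ad}^0(1))\quad\text{is injective.}\tag{6}$$
Such a set exists by the usual Chebotarev argument, since (H1) holds and $[F(\zeta_p):F]=p-1$. See the proofs of [DDT, Thm. 2.49] and [Ki2, Prop. 3.2.5].

Fix an admissible $J$, and let $\mathbb T$ be the image of $\tilde{\mathbb T}$ in $\mathrm{End}\,C_Q(W_J)$. By Proposition 3.3.1(iii) and strong multiplicity one, $\mathbb T$ is a local order in $\prod_\pi\mathcal O$, and
$$\operatorname{rank}_{\mathcal O}C_Q(W_J)=2\operatorname{rank}_{\mathcal O}\mathbb T.\tag{7}$$
By [Ca2], the $\rho_\pi$ are the specializations of a lift $\rho_{\mathbb T}:G_F\to\mathrm{GL}_2(\mathbb T)$. Put $\overline{\mathbb T}=\mathbb T/\varpi_E$.

**Proposition 3.5.1.** *The embedding dimension of $\overline{\mathbb T}$ is at most $|Q|$.*

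*Proof.* A tangent vector $\mathbb T\to k[\epsilon]$ gives a class $c\in H^1(G_{F,\Sigma\cup Q},\mathrm{ad}^0)$. Put $d_w=[F_w:\mathbb Q_p]$ for $w\mid p$, and $d_w=0$ otherwise. For each $w\in\Sigma$ we construct a space $\mathcal L_w$ mapping to $H^1(G_w,\mathrm{ad}^0)$, with
$$\dim\mathcal L_w\le d_w+h^0(G_w,\mathrm{ad}^0),\tag{8}$$
and a lift $l_w\in\mathcal L_w$ of $c|_{G_w}$ that depends linearly on the tangent vector. At $v$ we use Proposition 2.4.1. At a rigid place we take the unramified classes.

Let $w$ be special or ordinary. The distinguished subcharacters of the $\rho_\pi|_{G_w}$ form a character $\varepsilon\xi_{\mathbb T}:G_w\to\mathbb T^\times$. Indeed $\xi_{\mathbb T}=\xi$ at a special place. At an ordinary place, $\xi_{\mathbb T}(\varpi_w)$ is either $T_w$ or the unit root of $X^2-T_wX+q_w\psi(\varpi_w)$.

Following [BD, §3.4], choose $g\in G_w$ with $\bar\rho(g)$ non-scalar. The matrix $\rho_{\mathbb T}(g)-\varepsilon\xi_{\mathbb T}(g)$ has determinant zero and a unit entry. Its kernel is thus a direct summand of rank one. It specializes to the distinguished line of every $\rho_\pi$, so $G_w$ acts on it by $\varepsilon\xi_{\mathbb T}$.

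The tangent vector therefore gives a class $l_w\in H^1(G_w,\mathfrak b)$, where $\mathfrak b\subset\mathrm{ad}^0$ is the upper triangular subalgebra. Consider the sequence $0\to\mathfrak n\to\mathfrak b\to k\to0$, where $\mathfrak n=k(\omega\xi/\xi')$. The image of $l_w$ in $H^1(G_w,k)$ is the derivative of $\xi_{\mathbb T}$. It is zero at a special place and unramified at an ordinary place. By the Euler characteristic formula, the kernel of $H^1(\mathfrak b)\to H^1(k)$ has dimension
$$h^1(\mathfrak n)-h^0(\mathfrak n)+h^0(\mathfrak b)-1=d_w+h^0(\mathfrak b)+h^2(\mathfrak n)-1.$$
By duality, $h^2(\mathfrak n)$ is $1$ if $\xi=\xi'$ and $0$ otherwise. Hence (8) holds for the following choices.

- At a special place, $\mathcal L_w$ is this kernel.
- At an ordinary place with $\xi\ne\xi'$, it is the preimage of the unramified line in $H^1(k)$.
- At an ordinary place with $\xi=\xi'$, it consists of the classes in that preimage whose deformation is flat after twisting by $\xi^{-1}$. This subspace contains $l_w$, because the $\xi^{-1}\rho_\pi$ are Barsotti–Tate. It is proper, because it misses the image of a non-unit Kummer class in $H^1(\mathfrak n)$.

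The family $(c,(l_w))$ determines the tangent vector. Indeed, $c$ determines its values on traces, and $l_w$ determines its value on $T_w$ for $w\in S'$. For $w\in Q$ and $\delta\in\Delta_w$, (4) shows that $\delta T_w$ is a root of the characteristic polynomial of a Frobenius lift on $\rho_{\mathbb T}(-1)$. This root is residually simple, so by Hensel's lemma it lies in the subalgebra generated by traces.

Apply the Greenberg–Wiles formula [DDT, Thm. 2.19] to the images of the $\mathcal L_w$, with no condition at $Q$. The dual Selmer group vanishes by (6), and the global $H^0$ terms vanish by (H1). Each $w\in Q$ contributes $h^2(G_w,\mathrm{ad}^0)=1$, and each infinite place contributes $-1$. Adding the kernels of the maps $\mathcal L_w\to H^1(G_w,\mathrm{ad}^0)$, we find that the compatible families $(c,(l_w))$ form a space of dimension
$$\sum_{w\in\Sigma}\big(\dim\mathcal L_w-h^0(G_w,\mathrm{ad}^0)\big)+|Q|-[F:\mathbb Q].$$
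By (8), this is at most $|Q|$. ∎

### 3.6. Multiplicity one

We apply Brochard's criterion [Bro, Thm. 1.1]: *if $A\to B$ is a local homomorphism of Artin local rings with $\operatorname{edim}B\le\operatorname{edim}A$, then every finite $B$-module that is free over $A$ is free over $B$.*

**Theorem 3.6.1.** *Let $J$ be admissible. Then $\mathrm{Hom}_K(\overline W_J,\pi_{D,v}(\bar\rho))$ is a line. Its generator does not vanish on any subrepresentation $N'\subseteq\overline W_J$ that has $\tau$ as a constituent.*

*Proof.* Let $N$ be a quotient of $\overline W_J$. Then $C_Q(N)\subseteq C_Q(\overline W_J)$ is a $\overline{\mathbb T}$-module. Its $k$-linear dual is free over $k[\Delta_Q]$, a ring of embedding dimension $|Q|$. By Proposition 3.5.1 and the criterion, the dual is free over $\overline{\mathbb T}$. Its rank is $d(N)=\dim C_Q(N)[\mathfrak m_Q]$. By Proposition 3.3.1(ii), $d(N)$ is even and
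$$2\dim\mathrm{Hom}_K(N,\pi_{D,v}(\bar\rho))\le d(N).$$

By (7), $d(\overline W_J)=2$. Since $C_\emptyset(\overline W_J)\ne0$, the first assertion follows.

Now take $N=\overline W_J/N'$. Proposition 3.4.3(i) gives $C_Q(N')\ne0$, so $C_Q(N)\neq C_Q(\overline W_J)$ by exactness. Hence $d(N)<2$. Thus $d(N)=0$, and $\mathrm{Hom}_K(N,\pi_{D,v}(\bar\rho))=0$. ∎

### 3.7. Main results

*Proof of Theorems 1.1 and 1.2.* By Frobenius reciprocity and Theorem 3.6.1, the $\chi_J$-eigenspace is a line $ky$.

Suppose $J\ne\mathcal S$. Proposition 3.4.3(ii) gives $S_J\Pi y=\kappa(J)S_{J^c}y$, and it remains to show that this vector is non-zero. For $J=\emptyset$ it equals $\lambda y$, as we saw in the proof of that proposition. For $J\ne\emptyset$, apply Theorem 3.6.1 to the subrepresentation generated by $S_{J^c}\phi_J$, which has $\tau$ as a constituent by Lemma 2.5.2(ii).

Finally, $\Pi$ exchanges the eigenspaces of $\chi_\emptyset$ and $\chi_{\mathcal S}$, and $\Pi^2$ acts by $\psi(p)=\lambda\lambda'=\kappa(\emptyset)\kappa(\mathcal S)$. So the case $J=\mathcal S$ follows from the case $J=\emptyset$. ∎
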